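\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ri}{ri}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{ex}[deff]{Example}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
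\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title{Paley--Wiener--Schwartz Theorems on Rigid CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Paley--Wiener--Schwartz theorem from quadratic CR manifolds and compact spectra to all rigid CR manifolds of polynomial growth and to unbounded spectra, and we find the exact domain of holomorphic extension. We also show that the possible spectra are governed by plurisubharmonic minorants rather than by the Levi form. The resulting description of their closed convex envelopes is complete for weighted homogeneous models and for polynomial models of CR dimension one.
\end{abstract}
\maketitle

\section{Introduction}

Given a non-empty subset $K$ of $\R^m$, put
\[
H_K(h)\coloneqq\sup_{\lambda\in K}(-\lambda\cdot h)\qquad(h\in\R^m).
\]
When $K$ is compact and convex, the Paley--Wiener--Schwartz theorem identifies the tempered distributions whose Fourier transform is supported in $K$ with the entire functions which are $O((1+|z|)^N\ee^{H_K(\Im z)})$ for some $N$. When $K$ is unbounded and contains no lines, holomorphic functions on a tube take the place of entire functions (cf.~\cite[Sections 7.3 and 7.4]{H1}).

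Calzi~\cite[Theorem 3.3]{Calzi} proved an analogue of the first statement on the manifold
\[
\cM\coloneqq\{(\zeta,z)\in\C^n\times\C^m\colon\rho(\zeta,z)=0\},\qquad\rho(\zeta,z)\coloneqq\Im z-\Phi(\zeta),
\]
where $\Phi$ is an $\R^m$-valued hermitian form. For compact convex $K$, the tempered CR distributions with spectrum in $K$ are the restrictions of the entire functions satisfying an estimate
\begin{equation}\label{eq:intro}
|f(\zeta,z)|\le C(1+|\zeta|+|z|)^N\ee^{H_K(\rho(\zeta,z))}.
\end{equation}
He also showed that only those $\lambda\in K$ for which $\Phi_\lambda\coloneqq\lambda\cdot\Phi$ is positive semi-definite matter, and he treated Schwartz functions (cf.~\cite[Proposition 5.7 and Theorem 4.2]{Calzi}). The $L^p$ theory on quadrics is due to Calzi and Peloso~\cite{CP}, after work of Monguzzi, Peloso, and Salvatori on the Heisenberg group~\cite{MPS}. For Bergman spaces on domains bounded by certain polynomial hypersurfaces, cf.~\cite{CU}.

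Here $\Phi\colon\C^n\to\R^m$ will be any smooth map whose derivatives grow at most polynomially, for instance any polynomial. Thus $\cM$ is a \emph{rigid} CR manifold. It need not carry a group structure, and nothing is assumed on its Levi form. We shall prove a Paley--Wiener--Schwartz theorem on $\cM$ for every closed convex set $K$ without lines, bounded or not. Moreover, we shall prove that the tempered CR distributions with spectrum in $K$ extend holomorphically to
\[
\widehat D_K\coloneqq\{(\zeta,z)\colon\omega\cdot\Im z>\Phi_\omega^*(\zeta)\text{ for every }\omega\in K_\infty\setminus\{0\}\},
\]
and that, unless they all vanish, one of them extends no further (cf.~Theorem~\ref{teo:PW}). In this formula $K_\infty$ is the recession cone of $K$, and $\Phi_\omega^*$ is the largest plurisubharmonic minorant of $\Phi_\omega$.

We then ask which sets $K$ occur as the closed convex envelope of a spectrum. Let
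\[
\Pc\coloneqq\{\lambda\in\R^m\colon\Phi_\lambda\text{ has a plurisubharmonic minorant}\}.
\]
If $\Phi$ is weighted homogeneous, or if $n=1$ and $\Phi$ is any polynomial, then $K$ occurs if and only if its relative interior is contained in $\Pc$. The cone $\Pc$ may be strictly larger than the cone where the Levi form is positive, and it need not be closed. For general $\Phi$, the same criterion holds for CR functions which are bounded in $\Re z$, if the minorants are allowed an error $O(\log|\zeta|)$. For general $\Phi$ \emph{and} general tempered distributions our answer is not quite complete: an error $O(\log|\zeta|)$ is sufficient, while we prove necessity with an error $O(\log|\zeta|\log\log|\zeta|)$ (cf.~Theorem~\ref{teo:sp}). The same argument shows that~\eqref{eq:intro} improves itself, in some cases by an exponential factor (cf.~Corollary~\ref{cor:V}). Finally, we shall determine the spectra of the CR Schwartz functions under a positivity assumption which, on quadrics, is the Siegel condition (cf.~Theorem~\ref{teo:S}).

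For compact $K$, the bijection in Theorem~\ref{teo:PW} is an adaptation of the proof in~\cite{Calzi}. The study of spectra needs other means. In~\cite{Calzi}, one restricts to Heisenberg subgroups and multiplies by explicit CR Schwartz functions, and neither device is available here. Instead, we glue infinitely many plurisubharmonic functions in order to remove the growth in $\Re z$ (cf.~Proposition~\ref{prop:W}), and then apply Kiselman's minimum principle~\cite{Kiselman}. Minorants are a classical tool for envelopes of holomorphy of rigid \emph{domains}. In particular, Bedford~\cite{Bedford} showed that the existence of a subharmonic minorant decides whether a homogeneous rigid domain in $\C^2$ has envelope $\C^2$; cf.~also~\cite{CS}. Gluing by maxima goes back at least to Richberg~\cite{Richberg}, and Legendre transforms of families of envelopes appear in~\cite{RWN}.

Section~\ref{sec:2} collects notation and some facts on plurisubharmonic functions. Section~\ref{sec:3} contains the Paley--Wiener--Schwartz theorem, Section~\ref{sec:4} the description of the spectra, and Section~\ref{sec:5} the results on Schwartz functions.

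\section{Analysis on Rigid CR Manifolds}\label{sec:2}

This section fixes the setting and prepares the convex and plurisubharmonic tools needed later.

\subsection{Basic Definitions}

Let $n,m\ge1$. Points of $\C^n\times\C^m$ are written $p=(\zeta,z)$, with $z=x+iy$. The product $\lambda\cdot z$ is bilinear, $|y|_1\coloneqq\sum_j|y_j|$, and $\jp\xi\coloneqq(1+|\xi|^2)^{1/2}$. The constants $C$ may change from line to line. We set
\[
\ell(\zeta)\coloneqq\log\jp\zeta,\qquad L\coloneqq\ell\log(2+\ell).
\]
Both functions are Lipschitz, $\ell$ is plurisubharmonic, and $\ell\le2L$.

Throughout, $\Phi\colon\C^n\to\R^m$ is smooth and each of its derivatives has at most polynomial growth. We fix an integer $d\ge1$ such that $|\Phi|+|\Phi'|\le C\jp\zeta^d$. Then
\begin{equation}\label{eq:osc}
|\Phi(\zeta')-\Phi(\zeta)|\le C\tau\qquad\text{if }|\zeta'-\zeta|\le\tau\jp\zeta^{-d}\text{ and }0<\tau\le1.
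\end{equation}
We identify $\cM$ with $\C^n\times\R^m$, and write $f_h(\zeta,x)\coloneqq f(\zeta,x+i\Phi(\zeta)+ih)$ for $h\in\R^m$.

\subsection{CR Distributions}

A distribution $u$ on $\cM$ is CR if
\[
\partial_{\bar\zeta_j}u-i(\partial_{\bar\zeta_j}\Phi)\cdot\nabla_xu=0\qquad(j=1,\dots,n).
\]
For $u\in\Sc'(\cM)$, let $\hat u(\zeta,\lambda)$ be the Fourier transform in $x$, with kernel $\ee^{-i\lambda\cdot x}$. Then $u$ is CR if and only if the distribution $\ee^{\Phi_\lambda(\zeta)}\hat u$ is annihilated by every $\partial_{\bar\zeta_j}$. We write $\hat u[\phi]$ for the action on a test function.

\begin{deff}
The spectrum $\sigma(u)$ of $u\in\Sc'(\cM)$ is the smallest closed set $\Sigma\subseteq\R^m$ such that $\hat u$ is supported in $\C^n\times\Sigma$. For closed $K\subseteq\R^m$, we let $\Oc_K$ be the space of CR $u\in\Sc'(\cM)$ with $\sigma(u)\subseteq K$.
\end{deff}

For $\chi\in C_c^\infty(\R^m)$, let $\chi(D)u$ be the distribution with partial Fourier transform $\chi(\lambda)\hat u$. It is CR if $u$ is. We say that $u$ has order $s\in\N$ if
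\[
|\hat u[\phi]|\le C\|\phi\|_s,\qquad\text{where}\quad\|\phi\|_s\coloneqq\max_{|\alpha|\le s}\sup\jp{(\zeta,\lambda)}^s|\partial^\alpha\phi|.
\]
In this case, every $\chi(D)u$ has order $s$ as well.

\subsection{Convex Sets}

We denote by $\ri K$ the relative interior of a convex set $K$. Let $K\ne\emptyset$ be closed, convex, and without lines, and let $K_\infty\coloneqq\{\omega\colon K+\omega\subseteq K\}$. The open convex cone
\[
\Gamma_K\coloneqq\{h\colon\omega\cdot h>0\text{ for every }\omega\in K_\infty\setminus\{0\}\}
\]
is not empty and is the interior of $\{H_K<\infty\}$ (cf.~\cite[Section 14]{Rockafellar}). For $h\in\Gamma_K$, define
\[
\delta_K(h)\coloneqq\sup\{\tau\in(0,1]\colon H_K(h+v)\le H_K(h)+1\text{ whenever }|v|\le\tau\}.
\]
Since $H_K$ is homogeneous and locally Lipschitz on $\Gamma_K$, the function $1/\delta_K$ is locally bounded, and $\delta_K(th)\ge c_h\min(1,t)$ for $t>0$, with $c_h>0$. By definition,
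\begin{equation}\label{eq:delta}
-\lambda\cdot h\le H_K(h)+1-\delta_K(h)|\lambda|\qquad(\lambda\in K,\ h\in\Gamma_K).
\end{equation}
If $K$ is compact, then $\Gamma_K=\R^m$ and $1/\delta_K$ is bounded. If $K$ is a cone, then $\delta_K$ is the distance from $\partial\Gamma_K$, truncated at $1$.

\subsection{Plurisubharmonic Functions}

Plurisubharmonic (psh) functions are understood not to be identically $-\infty$.

\begin{deff}
For continuous $\varphi\colon\C^n\to\R$, let $\varphi^*$ be the largest psh minorant of $\varphi$, or $-\infty$ if there is none. For continuous $w\colon\C^n\to\R$, set
\[
\Pc(w)\coloneqq\{\lambda\in\R^m\colon(\Phi_\lambda+w)^*\not\equiv-\infty\},\qquad\Pc\coloneqq\Pc(0).
\]
\end{deff}

The sets $\Pc(w)$ are convex, and $\Pc$ is a cone. We shall use Kiselman's minimum principle~\cite{Kiselman}: \emph{if $W$ is psh on $\C^n\times\C^m$ and independent of $x$, then $\zeta\mapsto\inf_zW(\zeta,z)$ is psh or identically $-\infty$.} The next two lemmas are standard.

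\begin{lem}\label{lem:usc}
Let $\varphi_j\to\varphi$ locally uniformly on $\C^n$, with $\varphi$ continuous. If $\psi_j\le\varphi_j$ are psh and $\zeta_j\to\zeta_0$, then $\limsup_j\psi_j(\zeta_j)\le\varphi^*(\zeta_0)$.
\end{lem}

\begin{proof}
The upper semicontinuous regularizations $v_k$ of $\sup_{j\ge k}\psi_j$ decrease to a psh minorant of $\varphi$ or to $-\infty$, and $\limsup_j\psi_j(\zeta_j)\le v_k(\zeta_0)$ for every $k$.
\end{proof}

\begin{lem}\label{lem:OT}
Let $\psi$ be psh on $\C^q$, with $\psi(a)>-\infty$. Then there is an entire function $g$ such that $g(a)=\ee^{\psi(a)}$ and
\[
|g(\xi)|\le C_qr^{-q}\jp{\xi-a}^{q+2}\exp\sup_{B(\xi,r)}\psi\qquad(\xi\in\C^q,\ 0<r\le1).
\]
In particular, if $q=n$ and $\psi\le\Phi_\lambda+w$ with $w$ Lipschitz, then
\begin{equation}\label{eq:g}
|g(\zeta)|\le C\jp\lambda^n\jp a^{n+2}\jp\zeta^{N_0}\ee^{\Phi_\lambda(\zeta)+w(\zeta)},\qquad N_0\coloneqq nd+n+2,
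\end{equation}
where $C$ depends only on $\Phi$ and $w$.
\end{lem}

\begin{proof}
For the first assertion we may take $a=0$. The Ohsawa--Takegoshi theorem~\cite{OT} gives a holomorphic $g_0$ on the unit ball with $g_0(0)=\ee^{\psi(0)}$ and $\int|g_0|^2\ee^{-2\psi}\le C_q$. Fix $\theta\in C_c^\infty(B(0,1))$ equal to $1$ near $0$. H\"ormander's theorem~\cite[Theorem 4.4.2]{H3}, with the weight $2\psi+2q\log|\xi|$, gives a solution of $\bar\partial v=g_0\bar\partial\theta$ with
\[
\int|v|^2\ee^{-2\psi}|\xi|^{-2q}\jp\xi^{-4}\le C_q.
\]
Since $v$ is holomorphic near $0$, this forces $v(0)=0$. Thus $g\coloneqq\theta g_0-v$ is entire, $g(0)=\ee^{\psi(0)}$, and $\int|g|^2\ee^{-2\psi}\jp\xi^{-2q-4}\le C_q$. The mean value inequality gives the first assertion. For~\eqref{eq:g}, take $r=\jp\lambda^{-1}\jp\zeta^{-d}$ and use~\eqref{eq:osc}.
\end{proof}

For $z\in\C^q$ and $0<\eps\le1$, define
\[
\mu_\eps(z)\coloneqq\sum_{j=1}^q\log\big|\eps x_j+i(1+\eps|y_j|)\big|.
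\]
This function increases with $\eps$, and
\begin{equation}\label{eq:mu}
0\le\mu_\eps\le\eps q|z|,\qquad\mu_1+q\log\eps\le\mu_\eps,\qquad\log\jp z\le\mu_1\le q\log(2\jp z).
\end{equation}
In addition, \emph{$\eps|y|_1-\mu_\eps$ is psh}. It suffices to check this for $q=\eps=1$. The function is then even in $y$ and harmonic for $y>0$, and its $y$-derivative at $y=0^+$ is $x^2/(1+x^2)\ge0$.

The following gluing lemma will be used twice. From now on, $a_k\coloneqq\ee^{-(d+1)k}$.

\begin{lem}\label{lem:glue}
Let $W_k$, $k\ge1$, be psh functions on $\C^n\times\C^m$ such that
\begin{equation}\label{eq:mono}
W_k\le W_{k+1}+Ca_k\jp\zeta^d,
\end{equation}
with $C$ independent of $k$. Take $b_j\ge0$, set $\gamma_k(t)\coloneqq\sum_{j=1}^{k-1}b_j(t-j)$, and assume that $W_k+\gamma_k(\ell)\to-\infty$ locally uniformly. Then
\[
p\mapsto\sup_{k>\ell(\zeta)}\big(W_k(p)+\gamma_k(\ell(\zeta))\big)
\]
is the sum of a bounded function and a psh function $W$. If the $W_k$ are independent of $x$, then so is $W$.
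\end{lem}

\begin{proof}
Where $\ell\le k+1$, one has $a_k\jp\zeta^d\le\ee^{d-k}$. Where $\ell\ge k$, one has $\gamma_k(\ell)\le\gamma_{k+1}(\ell)$. Hence the psh functions
\[
U_k\coloneqq W_k+\gamma_k(\ell)-C\sum_{j\ge k}\ee^{d-j}
\]
satisfy $U_k\le U_{k+1}$ on $\{k\le\ell\le k+1\}$. Therefore $W\coloneqq\sup_{k>\ell}U_k$ equals $\sup_{k\ge j}U_k$ on the open set $\{j-1<\ell<j+1\}$ for $j\ge2$, and on $\{\ell<2\}$ for $j=1$. Since $U_k\to-\infty$ locally uniformly, each of these suprema is upper semicontinuous, hence psh.
\end{proof}

\section{Paley--Wiener--Schwartz Theorems for Tempered Distributions}\label{sec:3}

Throughout this section, $K$ is a non-empty closed convex subset of $\R^m$ without lines.

\begin{deff}
Set $D_K\coloneqq\rho^{-1}(\Gamma_K)$. We let $\Ac_K$ be the space of $f\in\Hol(D_K)$ such that, for some $C>0$ and $N\in\N$,
\begin{equation}\label{eq:PW}
|f(p)|\le C\jp p^N\delta_K(\rho(p))^{-N}\ee^{H_K(\rho(p))}\qquad(p\in D_K).
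\end{equation}
We let $\widehat D_K$ be the set of $p$ such that $\omega\cdot y>\Phi_\omega^*(\zeta)$ for every unit vector $\omega\in K_\infty$.
\end{deff}

By Lemma~\ref{lem:usc}, $\widehat D_K$ is open. It contains $D_K$ and has convex fibres over $\C^n$, so it is connected.

\begin{teo}\label{teo:PW}
The following hold:
\begin{enumerate}
\item[\textnormal{(1)}] the relation
\begin{equation}\label{eq:lap}
\widehat{f_h}=\ee^{-\lambda\cdot h}\hat u\qquad\text{for every }h\in\Gamma_K
\end{equation}
defines a bijection $f\mapsto u$ of $\Ac_K$ onto $\Oc_K$, and $f_{th}\to u$ in $\Sc'(\cM)$ as $t\to0^+$, for every $h\in\Gamma_K$;
\item[\textnormal{(2)}] if $u$ has order $s$, then~\eqref{eq:PW} holds with $N$ depending only on $s$ and $\Phi$;
\item[\textnormal{(3)}] every $f\in\Ac_K$ extends holomorphically to $\widehat D_K$;
\item[\textnormal{(4)}] if $\Oc_K\ne\{0\}$, then $\widehat D_K$ is the domain of existence of one of these extensions.
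\end{enumerate}
\end{teo}

When $K$ is compact, $\Ac_K$ consists of the entire functions satisfying~\eqref{eq:intro}, and $u=f_0$. If, in addition, $\Phi$ is hermitian, then (1) is the bijection of~\cite[Theorem 3.3]{Calzi}. We begin with a lemma, which uses the mean value formula from the proof of that result with a variable radius.

\begin{lem}\label{lem:piece}
Let $u\in\Sc'(\cM)$ be CR and of order $s$. For every $\chi\in C_c^\infty(\R^m)$ there is a unique entire function $f^\chi$ with $f_0^\chi=\chi(D)u$. The partial Fourier transform of $f_h^\chi$ is $\ee^{-\lambda\cdot h}\chi\hat u$. If $Q\ne\emptyset$ is the support of $\chi$ and $R\coloneqq\max_Q\jp\lambda$, then
\[
|f^\chi(p)|\le C\|\chi\|_{C^s}(R\jp p)^N\ee^{H_Q(\rho(p))},
\]
where $C$ is independent of $\chi$, and $N$ depends only on $s$ and $\Phi$.
\end{lem}

\begin{proof}
Uniqueness follows by fixing $\zeta$. Set $G\coloneqq\ee^{\Phi_\lambda}\hat u$. For every $z$, the distribution $\phi\mapsto(2\pi)^{-m}G[\phi(\zeta)\chi(\lambda)\ee^{i\lambda\cdot z}]$ on $\C^n$ is an entire function $f^\chi(\,\cdot\,,z)$. Take a radial $\eta\in C_c^\infty(B(0,1))$ with integral $1$, and put $\eta_r\coloneqq r^{-2n}\eta(\,\cdot\,/r)$. By the mean value property, for every $r>0$,
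\begin{equation}\label{eq:mean}
f^\chi(\zeta,z)=(2\pi)^{-m}\hat u\big[(\zeta',\lambda)\mapsto\eta_r(\zeta'-\zeta)\chi(\lambda)\ee^{\Phi_\lambda(\zeta')+i\lambda\cdot z}\big].
\end{equation}
Thus $f^\chi$ is entire. Choose $r=R^{-1}\jp\zeta^{-d}$. By~\eqref{eq:osc}, the exponential has modulus at most $C\ee^{H_Q(\rho(p))}$ on the support of the test function, and derivatives of order at most $s$ cost a fixed power of $R\jp p$. This proves the estimate.

The mean value property also shows that $G[\Theta]=G[\eta_r*\Theta]$, with convolution in $\zeta$, first for tensor products and then for every test function $\Theta$. For $\Theta=\phi(\zeta)\chi(\lambda)\ee^{i\lambda\cdot(x+ih+i\Phi(\zeta))}$, this reads
\[
\hat u\big[\phi(\zeta)\chi(\lambda)\ee^{i\lambda\cdot(x+ih)}\big]=(2\pi)^m\int\phi(\zeta)f_h^\chi(\zeta,x)\,\dd\zeta,
\]
which identifies $f_h^\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:PW}]
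Fix a partition of unity $\chi_\nu=\chi_0(\,\cdot-\nu)$, $\nu\in\Z^m$, with $\chi_0\in C_c^\infty(\R^m)$. For $0<\eps\le1$, fix a smooth $\theta_\eps$ which equals $1$ near $K$, is supported in $K+\overline B(0,\eps)$, and satisfies $|\partial^\alpha\theta_\eps|\le C_\alpha\eps^{-|\alpha|}$.

\textsc{Step I.} Take $u\in\Oc_K$ of order $s$. Given $p\in D_K$, set $h\coloneqq\rho(p)$ and $\eps\coloneqq1/\jp h$. By~\eqref{eq:delta}, one has $-\lambda\cdot h\le H_K(h)+3-\delta_K(h)|\lambda|$ on the support of $\theta_\eps$. Since $f^{\chi_\nu}=f^{\chi_\nu\theta_\eps}$ and $\jp h\le C\jp p^d$, Lemma~\ref{lem:piece} gives
\[
|f^{\chi_\nu}(p)|\le C\jp p^{N+ds}\jp\nu^N\ee^{H_K(h)-\delta_K(h)|\nu|}.
\]
Now $\sum_\nu\jp\nu^N\ee^{-\delta|\nu|}\le C\delta^{-N-m}$ for $0<\delta\le1$. Hence $f\coloneqq\sum_\nu f^{\chi_\nu}$ converges locally uniformly on $D_K$ and belongs to $\Ac_K$, with an exponent as in (2). The series for $f_h$ converges in $\Sc'(\cM)$, whence~\eqref{eq:lap}. Finally, $-\lambda\cdot h$ is bounded above on the support of $\theta_1$. Therefore $\ee^{-t\lambda\cdot h}\theta_1\phi\to\theta_1\phi$ in $\Sc$ for every $\phi\in\Sc$, so that $f_{th}\to u$.

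\textsc{Step II.} Take $f\in\Ac_K$. By Cauchy's estimates, $h\mapsto f_h$ is a $C^1$ map of $\Gamma_K$ into $\Sc'(\cM)$, and $\nabla_hf_h=i\nabla_xf_h$. Thus the distribution $U\coloneqq\ee^{\lambda\cdot h}\widehat{f_h}$ does not depend on $h$. By~\eqref{eq:PW}, there is $s$ such that
\begin{equation}\label{eq:U}
|U[\phi]|\le C_h\max(t,1/t)^N\ee^{tH_K(h)}\|\ee^{t\lambda\cdot h}\phi\|_s
\end{equation}
for $h\in\Gamma_K$, $t>0$, and $\phi\in C_c^\infty$. If $\lambda_0\notin K$, there is $h$ with $\lambda_0\cdot h+H_K(h)<0$. Adding a small element of $\Gamma_K$, we may assume that $h\in\Gamma_K$. Letting $t\to\infty$, we see that $U$ vanishes near $\C^n\times\{\lambda_0\}$. Next, \eqref{eq:U} with $h$ fixed and $t=1/\jp\nu$ gives
\[
|U[\chi_\nu\phi]|\le C\jp\nu^{-m-1}\|\phi\|_{s+N+m+1},
\]
so that $U$ is tempered. Since $f_h$ is CR, $U=\hat u$ for some $u\in\Oc_K$. As~\eqref{eq:lap} determines each of $f$ and $u$ from the other, (1) and (2) are proved.

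\textsc{Step III.} To prove (3), it suffices to show that
\[
\limsup_{\nu\to\infty}|\nu|^{-1}\log\max_Y|f^{\chi_\nu}|<0
\]
for every compact $Y\subseteq\widehat D_K$. If this fails, there are $\nu_j\to\infty$ and $(\zeta_j,z_j)\to(\zeta_0,z_0)\in Y$ such that $\nu_j/|\nu_j|$ tends to some $\omega$, and the psh functions $\psi_j\coloneqq|\nu_j|^{-1}\log|f^{\chi_{\nu_j}}(\,\cdot\,,z_j)|$ satisfy $\liminf_j\psi_j(\zeta_j)\ge0$. Since $f^{\chi_{\nu_j}}\ne0$, the $\nu_j$ stay at a bounded distance from $K$, so that $\omega\in K_\infty$. Lemma~\ref{lem:piece} bounds the $\psi_j$ by functions which converge locally uniformly to $\Phi_\omega-\omega\cdot y_0$. Lemma~\ref{lem:usc} then gives $\Phi_\omega^*(\zeta_0)\ge\omega\cdot y_0$, a contradiction.

\textsc{Step IV.} Assume that $\Oc_K\ne\{0\}$. By Lemma~\ref{lem:piece}, there is an entire $F\ne0$ with $F_0\in\Oc_K$ and $|F_0|\le C\jp{(\zeta,x)}^N$. Let $X$ be the Banach space of continuous $u\in\Oc_K$ with $\sup\jp{(\zeta,x)}^{-N-N_0}|u|<\infty$. The extension map $X\to\Hol(\widehat D_K)$ is continuous, by~\eqref{eq:mean}, \textsc{Step III}, and the Banach--Steinhaus theorem.

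Let $B$ be an open ball with centre in $\widehat D_K$ and not contained in $\widehat D_K$. Let $X_{B,j}$ be the set of $u\in X$ whose extension agrees, near the centre, with a holomorphic function on $B$ bounded by $j$. This set is convex and symmetric, and it is closed by Montel's theorem. We claim that it is not a neighbourhood of $0$, and hence has an empty interior. Baire's theorem, applied to all $j\in\N$ and all such $B$ with rational centre and radius, then proves (4).

There are $p_0=(\zeta_0,z_0)\in B$ and a unit vector $\omega\in K_\infty$ with $\omega\cdot y_0\le\Phi_\omega^*(\zeta_0)$. Moving $z_0$ slightly, we make the inequality strict. For $k\ge1$, let $g_k$ be given by Lemma~\ref{lem:OT} with $\psi=k\Phi_\omega^*$ and $a=\zeta_0$, and set
\[
E_k(p)\coloneqq k^{-n}g_k(\zeta)\ee^{ik\omega\cdot z}.
\]
Then $|E_k(p_0)|\to\infty$. On the other hand, the functions $(FE_k)_0$ are bounded in $X$, by~\eqref{eq:g} and the inclusion $K+k\omega\subseteq K$. If $X_{B,j}$ were a neighbourhood of $0$, the $FE_k$ would be uniformly bounded on $B$. The maximum principle, on a small complex disc centred at $p_0$ whose boundary avoids the zeros of $F$, would then bound $E_k(p_0)$. This proves the claim.
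\end{proof}

\section{Spectra of CR Distributions}\label{sec:4}

We now determine which sets $K$ actually occur. We say that $\Phi$ is weighted homogeneous if there are $\alpha_1,\dots,\alpha_n>0$ such that $\Phi(t^{\alpha_1}\zeta_1,\dots,t^{\alpha_n}\zeta_n)=t\Phi(\zeta)$ for every $t>0$.

\begin{teo}\label{teo:sp}
Let $K$ be a non-empty closed convex subset of $\R^m$, possibly containing lines. Consider the following conditions:
\begin{enumerate}
\item[\textnormal{(1)}] $\ri K\subseteq\Pc(N\ell)$ for some $N\in\N$;
\item[\textnormal{(2)}] $K$ is the closed convex envelope of $\sigma(u)$ for a continuous CR function $u$ such that $|u|\le C\jp\zeta^N$ for some $C$ and $N$;
\item[\textnormal{(3)}] $K$ is the closed convex envelope of $\sigma(u)$ for a CR $u\in\Sc'(\cM)$;
\item[\textnormal{(4)}] $\ri K\subseteq\Pc(NL)$ for some $N\in\N$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $\Phi$ is weighted homogeneous, or if $n=1$ and $\Phi$ is a polynomial, then all four conditions are equivalent to $\ri K\subseteq\Pc$.
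\end{teo}

We do not know whether (3) implies (1) for every $\Phi$. The proof rests on two propositions. The first replaces $\log|f|$ with a function to which the minimum principle applies. Since $\sup_x\log|f|$ is in general infinite, we damp $f$ before taking the supremum, and weaken the damping as $|\zeta|$ grows.

\begin{prop}\label{prop:W}
Let $u\ne0$ be a tempered CR distribution with compact spectrum, let $K$ be the convex envelope of $\sigma(u)$, and take $\lambda_0\in\ri K$. Let $f$ be the entire extension of $u$, with $|f|\le C\jp p^N\ee^{H_K(\rho)}$. Then there are a number $N'$ depending only on $N,m,d$, a psh function $W=W(\zeta,y)$ on $\C^n\times\C^m$, and a psh function $S\le C\jp\zeta^d$ on $\C^n$, such that:
\begin{enumerate}
\item[\textnormal{(a)}] $W\le H_K(\rho)+N'L$;
\item[\textnormal{(b)}] $\inf_y(W(\zeta,y)+\lambda_0\cdot y)>-\infty$ where $S>-\infty$;
\item[\textnormal{(c)}] $\log|f|\le W+N'\log(\jp p+|S|)+C$ where $S>-\infty$.
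\end{enumerate}
If $|u|\le C\jp\zeta^N$, then $N'L$ may be replaced with $N\ell$ in \textnormal{(a)}.
\end{prop}

\begin{proof}
\textsc{Step I.} After an orthogonal change of coordinates, write $\R^m=\R^{m'}\times\R^{m''}$ so that the affine envelope of $K$ is $\R^{m'}\times\{\lambda_0''\}$. Either factor may be trivial. Since $H_K(\rho)+\lambda_0''\cdot y''$ is independent of $z''$, Liouville's theorem shows that $f\ee^{-i\lambda_0''\cdot z''}$ is a polynomial of degree at most $N$ in $z''$. Hence the psh function
\[
v(p)\coloneqq\log\max_{|\xi|\le1}\big|f(\zeta,z',\xi)\ee^{-i\lambda_0''\cdot\xi}\big|-\lambda_0''\cdot y''
\]
satisfies
\[
\log|f|-N\log\jp{z''}-C\le v\le H_K(\rho)+N\ell+N\log\jp{z'}+C.
\]
Put $M\coloneqq N+1$ and, for $0<\eps\le1$,
\[
A_\eps(\zeta,y)\coloneqq\sup_x\big(v(\zeta,x+iy)-M\mu_\eps(x'+iy')\big).
\]
The function under the supremum is independent of $x''$ and tends to $-\infty$ as $x'\to\infty$, locally uniformly in $(\zeta,y)$. Thus $A_\eps+M\eps|y'|_1$ is an upper semicontinuous supremum of real translates of a psh function, and so it is psh. Moreover, $A_\eps$ increases as $\eps$ decreases. By~\eqref{eq:mu}, with $N_1\coloneqq N+Mm$,
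\begin{gather}
A_1\le A_\eps\le A_1+Mm\log(1/\eps),\label{eq:A1}\\
\log|f|-N_1\log\jp z-C\le A_1\le H_K(\rho)+N\ell+C.\label{eq:A2}
\end{gather}

\textsc{Step II.} We now bound $A_1$ from below. Choose $\lambda_1,\dots,\lambda_q\in\sigma(u)$ whose convex envelope is a neighbourhood of $\lambda_0$ in the affine envelope of $K$. Then there is $c\in(0,1]$ such that
\[
\max_j(\lambda_0-\lambda_j)\cdot y\ge2c|y'|_1.
\]
Take $\chi_j\in C_c^\infty(B(\lambda_j,c))$ equal to $1$ near $\lambda_j$. Then $f^{\chi_j}\ne0$, so that $g_j\coloneqq f^{\chi_j}(\,\cdot\,,\xi_j)\ne0$ for some $\xi_j\in\C^m$. By Lemma~\ref{lem:piece}, $\log|g_j|\le C\jp\zeta^d$.

The entire function $\kappa_j(z)\coloneqq(2\pi)^{-m}\int\chi_j(\lambda)\ee^{i\lambda\cdot z}\,\dd\lambda$ is $O(\jp z^{-J}\ee^{-\lambda_j\cdot y+c|y|})$ for every $J$, and
\[
f^{\chi_j}(\zeta,\xi)=\int_{\R^m}f(\zeta,x+iy)\kappa_j(\xi-x-iy)\,\dd x
\]
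for all $\zeta,\xi,y$. Indeed, this holds by definition when $\Im\xi=y=\Phi(\zeta)$, and the integral is entire in $\xi$ and independent of $y$ by Cauchy's theorem. By~\eqref{eq:A2}, it follows that
\[
\log|g_j(\zeta)|\le A_1(\zeta,y)+\lambda_j\cdot y+c|y'|_1+C
\]
when $y''=0$. The right-hand side is independent of $y''$, so this holds for every $y$. Choosing $j$ according to $y$, we get $A_1\ge\min_j\log|g_j|-\lambda_0\cdot y+c|y'|_1-C$. Thus, with $S\coloneqq\sum_j\log|g_j|$,
\begin{equation}\label{eq:T}
T\coloneqq S-\lambda_0\cdot y+c|y'|_1\le A_1+C\jp\zeta^d.
\end{equation}

\textsc{Step III.} Set $\eps_k\coloneqq ca_k/M$ and
\begin{align*}
W_k&\coloneqq(1-a_k)A_{\eps_k}+a_kT\\
&=(1-a_k)\big(A_{\eps_k}+M\eps_k|y'|_1\big)+a_k\big(S-\lambda_0\cdot y+M\eps_k|y'|_1\big).
\end{align*}
The second expression shows that $W_k$ is psh. Write $a_kT=a_{k+1}T+(a_k-a_{k+1})T$ and apply~\eqref{eq:T} to the last term. Since $A_1\le A_{\eps_k}\le A_{\eps_{k+1}}$, this gives~\eqref{eq:mono}.

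Put $\beta\coloneqq2Mm(d+1)$, and take $b_j=\beta/j$ in Lemma~\ref{lem:glue}, so that
\[
-\beta k\le\gamma_k(t)\le\beta\big(t(1+\log k)-k+1\big)\qquad(t\ge0).
\]
For $k>\ell$, \eqref{eq:A1} and~\eqref{eq:T} give $W_k\le A_1+\beta k/2+C$, whence
\[
W_k+\gamma_k(\ell)\le A_1+C+\beta\big(\ell(1+\log k)-k/2\big).
\]
This tends to $-\infty$ locally uniformly, so Lemma~\ref{lem:glue} provides a psh function $W$ independent of $x$. For $t,k>0$,
\[
t(1+\log k)-k/2\le t\log(2t)\le2t\log(2+t).
\]
Therefore $W\le A_1+2\beta L+C$. After subtracting a constant from $W$, (a) follows from~\eqref{eq:A2}, with $N'\coloneqq2\beta+2N_1$.

Now let $S(\zeta)>-\infty$. For every $k>\ell(\zeta)$,
\[
W\ge(1-a_k)A_1+a_kT-\beta k-C.
\]
With~\eqref{eq:T}, this shows that $W-T$ is bounded below for fixed $\zeta$, whence (b). Next, $A_1-T\le C\jp p^d+|S|$ by~\eqref{eq:A2}. If $k$ is the least integer greater than $\log(\jp p+|S|)$, then $k>\ell$ and $a_k(A_1-T)\le C$. Thus $A_1\le W+\beta k+C$, and (c) follows from~\eqref{eq:A2}.

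\textsc{Step IV.} Assume that $|u|\le C\jp\zeta^N$. The function $\tau\mapsto f(\zeta,x+i\Phi(\zeta)+\tau h)\ee^{i\tau H_K(h)}$ has polynomial growth in the upper half-plane. The Phragm\'en--Lindel\"of principle then gives $|f|\le C\jp\zeta^N\ee^{H_K(\rho)}$. In particular, the polynomial in \textsc{Step I} is constant, so that $v=\log|f|$. Let $W$ be the upper semicontinuous regularization of $\sup_x\log|f|$, minus a constant. Then $W$ is psh and $A_1-C\le W\le H_K(\rho)+N\ell$. Properties (b) and (c) follow from~\eqref{eq:T} and~\eqref{eq:A2}.
\end{proof}

The second proposition removes the error term.

\begin{prop}\label{prop:exact}
If $\Phi$ is weighted homogeneous, or if $n=1$ and $\Phi$ is a polynomial, then $\Pc(NL)=\Pc$ for every $N\ge0$. In the first case, $\Pc$ is closed.
\end{prop}

\begin{proof}
Take $\lambda\in\Pc(NL)$, set $\varphi\coloneqq\Phi_\lambda$, and let $\psi\le\varphi+NL$ be psh, with $\psi(a)>-\infty$.

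\textsc{Step I.} Let $\Phi$ be weighted homogeneous, with dilations $\Delta_t$. The functions $t^{-1}\psi\circ\Delta_t$ are bounded by $\varphi+t^{-1}NL\circ\Delta_t$, which tends to $\varphi$ locally uniformly as $t\to\infty$. Their values at the points $\Delta_{1/t}a\to0$ tend to $0$. By Lemma~\ref{lem:usc}, $\varphi^*(0)\ge0$. Hence $\Pc(NL)=\Pc=\{\lambda\colon\Phi_\lambda^*(0)\ge0\}$, and this set is closed by the same lemma.

\textsc{Step II.} From now on, $\varphi$ is a polynomial on $\C$, of degree at most $d$. Since $L$ is Lipschitz, we may translate and assume that $a=0$. Let $E(R)$ be the supremum of $P(0)$ over the harmonic polynomials $P$ of degree at most $d$ such that $P\le\varphi$ for $|\zeta|\le R$. The function $E$ is finite and non-increasing. If it is bounded below, then Harnack's inequality shows that almost extremal polynomials converge, along a sequence $R\to\infty$, to a harmonic minorant of $\varphi$, and we are done.

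Otherwise, $E(R)\to-\infty$. By the Tarski--Seidenberg theorem, $E$ is semialgebraic, hence asymptotic to a multiple of a power of $R$ (cf.~\cite[Appendix A.2]{H2}). So there is $\alpha>0$ such that
\begin{equation}\label{eq:E}
E(R)\le-R^\alpha\qquad\text{for large }R.
\end{equation}
Fix $Q\ge2$ with $Q\alpha>(d+1)^2$, and then $\eps>0$ with $\eps N\log Q<1$. Lemma~\ref{lem:OT}, applied to $\eps\psi$, gives an entire $g$ with $g(0)\ne0$ and
\begin{equation}\label{eq:g1}
\log|g|\le\eps\varphi+\eps NL+N_0\ell+C.
\end{equation}

We claim that, for every large $R$, the function $g$ has a zero with $R\le|\zeta|<r\coloneqq R^Q$. If not, then $g=P_R\ee^G$ for $|\zeta|<r$, where $G$ is holomorphic and $P_R$ is a monic polynomial with zeros in $\{|\zeta|<R\}$. By Jensen's formula, $\deg P_R\le CR^d$, so that $\Re G(0)\ge-CR^{d+1}$. Since $|P_R|\ge1$ for $|\zeta|\ge R+1$, \eqref{eq:g1} and the maximum principle on $\{|\zeta|\le R+1\}$ give
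\[
\Re G\le\eps\varphi+CR^{d+1}\le Cr^d\qquad(|\zeta|<r).
\]
By the Borel--Carath\'eodory inequalities, the $j$-th Taylor coefficient of $G$ has modulus at most $Cr^{d-j}$ for $j\ge1$. Hence $G$ differs by at most $C$ from its Taylor polynomial of degree $d$ on $\{|\zeta|\le r^{1/(d+1)}\}$. Therefore $E(R^{Q/(d+1)})\ge-CR^{d+1}$, which contradicts~\eqref{eq:E} for large $R$.

\textsc{Step III.} By the claim, there are zeros $\zeta_j$ of $g$, $j\ge j_0$, with $Q^j\le\log|\zeta_j|<Q^{j+1}$. Put $\Pi(\zeta)\coloneqq\prod_j(1-\zeta/\zeta_j)$. Call $\zeta$ good if its distance from every $\zeta_j$ is at least $|\zeta|^{-d}/2$. Let $\zeta$ be good, with $Q^k\le\log|\zeta|<Q^{k+1}$ and $k$ large. For $j\le k-2$,
\[
\log|1-\zeta/\zeta_j|\ge\log|\zeta|-Q^{j+1}-\log2.
\]
The three terms with $|j-k|\le1$ are at least $-C\log|\zeta|$, and the terms with $j\ge k+2$ have a bounded sum. Thus
\[
\log|\Pi(\zeta)|\ge(k-C)\log|\zeta|\ge\frac{L(\zeta)}{\log Q}-C\ell(\zeta).
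\]
By~\eqref{eq:g1} and the choice of $\eps$, the entire function $g/\Pi$ satisfies $\log|g/\Pi|\le\eps\varphi+C$ at all large good points. Every large $\zeta$ has at most three of the $\zeta_j$ within distance $1$. Hence one of the circles with centre $\zeta$ and radius $2l|\zeta|^{-d}$, $l=1,\dots,4$, consists of good points. The oscillation of $\varphi$ on the enclosed disc is bounded, so the maximum principle extends the inequality to all of $\C$, with a larger $C$. Consequently, $\varphi$ has a subharmonic minorant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:sp}]
$(1)\Rightarrow(2)$. We prove, more generally, that the closure of any $\Sigma\subseteq\Pc(N\ell)$ is the spectrum of a function as in (2). Let $(\lambda_j)$ be a finite or infinite sequence of distinct points which is dense in $\Sigma$. By~\eqref{eq:g}, after multiplication by constants, there are entire $g_j\ne0$ with $|g_j|\le2^{-j}\jp\zeta^{N+N_0}\ee^{\Phi_{\lambda_j}}$. Then
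\[
u(\zeta,x)\coloneqq\sum_jg_j(\zeta)\ee^{-\Phi_{\lambda_j}(\zeta)+i\lambda_j\cdot x}
\]
is continuous, CR, and $O(\jp\zeta^{N+N_0})$. For $\phi\in C_c^\infty(\C^n)$, the distribution $\hat u[\phi\otimes\,\cdot\,]$ is a finite measure carried by the $\lambda_j$. Its mass at a given $\lambda_j$ is non-zero for a suitable $\phi$. Hence $\sigma(u)=\overline\Sigma$.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(4)$ and $(2)\Rightarrow(1)$. Let $u$ have order $s$, and take $\lambda_0\in\ri K$. There is a finite subset of $\sigma(u)$ whose convex envelope is a neighbourhood of $\lambda_0$ in the affine envelope of $K$. Take $\chi\in C_c^\infty(\R^m)$ equal to $1$ near this subset. Then Proposition~\ref{prop:W} applies to $\chi(D)u$ and $\lambda_0$, with $N'$ depending only on $s$ and $\Phi$, by Theorem~\ref{teo:PW}~(2). By (b) and the minimum principle,
\[
\psi(\zeta)\coloneqq\inf_y\big(W(\zeta,y)+\lambda_0\cdot y\big)
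\]
is psh. Taking $y=\Phi(\zeta)$ in (a), we find $\psi\le\Phi_{\lambda_0}+N'L$. If $|u|\le C\jp\zeta^N$, then $\chi(D)u$ satisfies a bound of the same form, and we get $\psi\le\Phi_{\lambda_0}+N\ell$.

The last assertion follows from Proposition~\ref{prop:exact}.
\end{proof}

We turn to some consequences.

\begin{cor}\label{cor:sp}
The spectrum of every tempered CR distribution lies in the closure of $\bigcup_N\Pc(NL)$. Under either assumption of Proposition~\ref{prop:exact}, the following hold:
\begin{enumerate}
\item[\textnormal{(1)}] $\Oc_K=\Oc_{\overline{K\cap\Pc}}$ for every closed convex $K$, and $\Oc_K\ne\{0\}$ if and only if $K\cap\Pc\ne\emptyset$;
\item[\textnormal{(2)}] every tempered CR distribution is the restriction of a holomorphic polynomial if and only if $\Pc=\{0\}$.
\end{enumerate}
If $\Phi$ is weighted homogeneous, then the spectra of the tempered CR distributions are exactly the closed subsets of $\Pc$.
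\end{cor}

\begin{proof}
For the first assertion, apply Theorem~\ref{teo:sp} to $\chi(D)u$, with $\chi$ supported in a small ball about a point of $\sigma(u)$ and equal to $1$ near that point. Assertion (1) follows from Theorem~\ref{teo:sp}. So does (2), since $\Ac_{\{0\}}$ is the space of polynomials. For the last assertion, combine the first one with Proposition~\ref{prop:exact} and the proof of $(1)\Rightarrow(2)$ above.
\end{proof}

If $\Phi$ is hermitian, averaging over circles centred at $0$ shows that $\Phi_\lambda^*(0)\ge0$ if and only if $\Phi_\lambda\ge0$. Thus (1) contains~\cite[Proposition 5.7]{Calzi}.

\begin{deff}
For compact convex $K\neq\emptyset$ and continuous $w\colon\C^n\to\R$, set
\[
V_{K,w}(\zeta,y)\coloneqq\sup_{\lambda\in K}\big((\Phi_\lambda+w)^*(\zeta)-\lambda\cdot y\big).
\]
\end{deff}

Without the envelope, this would be $H_K(\rho)+w$.

\begin{cor}\label{cor:V}
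Let $K\neq\emptyset$ be compact and convex. For every $f\in\Ac_K$ there are $C,N$ such that
\[
|f(p)|\le C\jp p^N\exp\sup_{|\zeta'-\zeta|\le\jp\zeta^{-d}}V_{K,NL}(\zeta',y)\qquad(p\in\C^n\times\C^m).
\]
Conversely, for every $N$ there is $C$ such that, for every $p_0$, some $f\in\Ac_K$ satisfies
\[
|f(p_0)|\ge\ee^{V_{K,N\ell}(\zeta_0,y_0)}\qquad\text{and}\qquad|f|\le C\jp{\zeta_0}^{n+2}\jp\zeta^{N+N_0}\ee^{H_K(\rho)}.
\]
\end{cor}

\begin{proof}
Let $f\ne0$, take $W$ and $S$ from Proposition~\ref{prop:W}, and put $\psi_\lambda\coloneqq\inf_y(W+\lambda\cdot y)$. By (a) and the minimum principle, $\psi_\lambda\le(\Phi_\lambda+N'L)^*$, and $\psi_\lambda=-\infty$ for $\lambda\notin K$. Where $S>-\infty$, the function $W$ is finite and convex in $y$, so that $W=\sup_\lambda(\psi_\lambda-\lambda\cdot y)\le V_{K,N'L}$. Since $S\le C\jp\zeta^d$, the mean value inequality at a point where $S$ is finite gives $\int_{B(0,R)}|S|\le CR^{2n+d}$ for $R\ge1$. Hence the mean of $|S|$ on $B(\zeta,\jp\zeta^{-d})$ grows at most polynomially. Averaging (c) over this ball, and using the concavity of the logarithm, we obtain the first assertion.

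For the second one, we may assume that $V_{K,N\ell}(\zeta_0,y_0)>-\infty$. Choose $\lambda\in K$ which attains the supremum up to $\log2$. Then take $f=2g\ee^{i\lambda\cdot z}$, where $g$ is given by Lemma~\ref{lem:OT} with $\psi=(\Phi_\lambda+N\ell)^*$ and $a=\zeta_0$.
\end{proof}

\begin{ex}
Let $n=m=1$ and $\Phi(r\ee^{i\theta})=r^4(1+a\cos2\theta)$, with $a\ge0$. The Levi form changes sign exactly when $a>4/3$. Averaging over circles shows that $\Pc\subseteq[0,\infty)$. If $a\le\sqrt2$, then
\[
\Phi+\tfrac12\Re\zeta^4=r^4\big(\cos^22\theta+a\cos2\theta+\tfrac12\big)\ge0,
\]
so that $\Pc=[0,\infty)$. If $a>\sqrt2$, then $\Pc=\{0\}$. Otherwise $\Phi^*=r^4h(\theta)$ would be subharmonic, so that $h(\theta)+h(\theta+\pi/4)\ge0$ by trigonometric convexity (cf.~\cite[Lecture 8]{Levin}), whereas $\Phi<0$ for $\theta=3\pi/8$ and $\theta=5\pi/8$. This is the familiar sector condition (cf.~\cite{BT,Bedford}).

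Thus every closed subset of $[0,\infty)$ is a spectrum for $a\le\sqrt2$, while for $a>\sqrt2$ all tempered CR distributions are polynomials. For $4/3<a\le\sqrt2$, there are rays on which $\Phi^*<\Phi$. By Corollary~\ref{cor:V} and Lemma~\ref{lem:usc}, applied after rescaling, every $u\in\Oc_{[1,2]}$ is $O(\ee^{-c|\zeta|^4})$ along such a ray, for some $c>0$ and fixed $x$. Estimate~\eqref{eq:intro} only gives polynomial growth there.
\end{ex}

\begin{ex}
Let $n=1$, $m=2$, and $\Phi(\zeta)=(|\zeta|^2,|\zeta|^4)$. Then $\Phi_\lambda$ is subharmonic only for $\lambda\in[0,\infty)^2$, while $\Pc=\{\lambda_2>0\}\cup([0,\infty)\times\{0\})$. The closed segment from $(-1,0)$ to $(0,1)$ is a spectrum, although $\Oc_{\{(-1,0)\}}=\{0\}$. Hence $\ri K$ cannot be replaced with $K$ in Theorem~\ref{teo:sp}.
\end{ex}

\section{Spaces of CR Schwartz Functions}\label{sec:5}

We conclude by characterizing the CR Schwartz functions with compact spectrum, and by constructing CR Schwartz functions with prescribed spectrum.

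\begin{prop}\label{prop:S}
Let $K\neq\emptyset$ be compact and convex. Then $f\mapsto f_0$ is a bijection from the space of entire functions such that
\[
|f(p)|\le C_N\jp p^{-N}\ee^{H_K(\rho(p))}\qquad\text{for every }N\in\N
\]
onto $\Oc_K\cap\Sc(\cM)$.\footnote{In~\cite[Theorem 4.2]{Calzi}, decay is required only in $z$. This suffices when $|\Phi|$ grows at least like a positive power of $|\zeta|$, which is what the proof there uses, since then a power of $\jp z$ controls $\jp p$ where $\rho$ is bounded. It does not suffice in general, as $\Phi=0$ shows.}
\end{prop}

\begin{proof}
Let $f$ satisfy the estimates. By~\eqref{eq:osc}, $\rho$ is uniformly bounded on the balls of radius $\jp\zeta^{-d}$ centred at the points $(\zeta,z)\in\cM$. By Cauchy's estimates on these balls, all derivatives of $f$ decay rapidly on $\cM$, so that $f_0\in\Sc(\cM)$. By Theorem~\ref{teo:PW}, $f_0\in\Oc_K$. Conversely, the extension of $u\in\Oc_K\cap\Sc(\cM)$ is
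\[
f(p)=(2\pi)^{-m}\int_K\hat u(\zeta,\lambda)\ee^{i\lambda\cdot(z-i\Phi(\zeta))}\,\dd\lambda.
\]
Integration by parts bounds it by $C_N\jp\zeta^{-N}\jp{z-i\Phi(\zeta)}^{-N}\ee^{H_K(\rho)}$ for every $N$, and $\jp p\le C\jp\zeta^d\jp{z-i\Phi(\zeta)}$.
\end{proof}

\begin{deff}
We let $\Lambda_+$ be the interior of the convex cone $\bigcup_{b>0}\Pc(-b\ell^2)$.
\end{deff}

If $\Phi$ is hermitian, then $\Lambda_+$ is the set of $\lambda$ for which $\Phi_\lambda$ is positive definite, as in~\cite{Calzi}. Indeed, for any other $\lambda$, the function $\Phi_\lambda-b\ell^2$ tends to $-\infty$ on all complex lines with a suitable direction.

\begin{teo}\label{teo:S}
Assume that $\Lambda_+\ne\emptyset$. Then the spectrum of every tempered CR distribution is contained in $\overline{\Lambda_+}$, and the spectra of the CR Schwartz functions are exactly the closures of the open subsets of $\Lambda_+$.
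\end{teo}

\begin{proof}
\textsc{Step I.} Since $L=o(\ell^2)$ at infinity, $\Pc(NL)+\Lambda_+\subseteq\Lambda_+$. Hence $\Pc(NL)\subseteq\overline{\Lambda_+}$, and the first assertion follows from Corollary~\ref{cor:sp}. The spectrum of a CR Schwartz function $u$ is the closure of the open set $\{\lambda\colon\hat u(\,\cdot\,,\lambda)\ne0\}$. This set lies in the interior of $\overline{\Lambda_+}$, which is $\Lambda_+$ by convexity.

\textsc{Step II.} Let $K\subseteq\Lambda_+$ be a non-degenerate simplex with vertices $\lambda_1,\dots,\lambda_{m+1}$ and barycentre $\lambda_0$. We show that $\Oc_K\cap\Sc(\cM)\ne\{0\}$. Choose $b>0$ and psh functions $\psi_j\le\Phi_{\lambda_j}-b\ell^2$, and choose $c\in(0,1]$ with $\max_j(\lambda_0-\lambda_j)\cdot y\ge c|y|_1$. Set
\[
V\coloneqq\max_j(\psi_j-\lambda_j\cdot y),\qquad T\coloneqq\sum_j\psi_j-\lambda_0\cdot y+c|y|_1.
\]
Then $V\le H_K(\rho)-b\ell^2$ and $T\le V+C\jp\zeta^d$. Put $\eps_j\coloneqq c(a_j-a_{j+1})$ and
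\[
W_k\coloneqq(1-a_k)V+a_kT-\sum_{j\ge k}\mu_{\eps_j}(z).
\]
The series converges locally uniformly by~\eqref{eq:mu}. Since $\sum_{j\ge k}\eps_j=ca_k$, the function $W_k$ is psh. The bound on $T$ and the inequality $\mu_{\eps_k}\ge0$ give~\eqref{eq:mono}. Keeping only $N$ terms of the series and using~\eqref{eq:mu}, we find
\[
W_k\le V-N\log\jp z+C_Nk\qquad(k>\ell).
\]
Take $b_j=b/2$ in Lemma~\ref{lem:glue}, so that
\[
\gamma_k(t)=\tfrac b2(k-1)\big(t-\tfrac k2\big)\le\tfrac b2\big(t^2-\tfrac{k^2}4+\tfrac k2\big)\qquad(t\ge0).
\]
The lemma then applies, and gives a single psh function $W$ such that
\[
W\le H_K(\rho)-\tfrac b2\ell^2-N\log\jp z+C_N'\qquad\text{for every }N.
\]
Lemma~\ref{lem:OT} on $\C^{n+m}$, with $r=\jp\zeta^{-d}$, now yields a non-zero entire function satisfying the estimates of Proposition~\ref{prop:S}.

\textsc{Step III.} Let $\Omega\subseteq\Lambda_+$ be open, and consider the Fr\'echet space $\Oc_{\overline\Omega}\cap\Sc(\cM)$. For each open ball $B\subseteq\Omega$ with rational centre and radius, the elements whose spectrum misses $B$ form a closed subspace, which is proper by \textsc{Step II}. By Baire's theorem, some element lies in none of these subspaces. Its spectrum is $\overline\Omega$.
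\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} M. S. Baouendi, F. Tr\`eves, \emph{About the holomorphic extension of CR functions on real hypersurfaces in complex space}, Duke Math. J. \textbf{51} (1984), 77--107.

\bibitem{Bedford} E. Bedford, \emph{Local and global envelopes of holomorphy of domains in $\C^2$}, Trans. Amer. Math. Soc. \textbf{292} (1985), 665--674.

\bibitem{Calzi} M. Calzi, \emph{Paley--Wiener--Schwartz theorems on quadratic CR manifolds}, arXiv:2112.07991.

\bibitem{CP} M. Calzi, M. M. Peloso, \emph{Bernstein spaces on Siegel CR manifolds}, arXiv:2112.07994.

\bibitem{CU} D. Chakrabarti, P. Upadrashta, \emph{Fourier representations in Bergman spaces}, arXiv:1807.00271.

\bibitem{CS} E. M. Chirka, N. V. Shcherbina, \emph{Pseudoconvexity of rigid domains and foliations of hulls of graphs}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995), 707--735.

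\bibitem{H1} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{H2} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{H3} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Kiselman} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

\bibitem{Levin} B. Ya. Levin, \emph{Lectures on Entire Functions}, American Mathematical Society, 1996.

\bibitem{MPS} A. Monguzzi, M. M. Peloso, M. Salvatori, \emph{Sampling in spaces of entire functions of exponential type in $\C^{n+1}$}, arXiv:2105.08458.

\bibitem{OT} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

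\bibitem{Richberg} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{RWN} J. Ross, D. Witt Nystr\"om, \emph{Analytic test configurations and geodesic rays}, J. Symplectic Geom. \textbf{12} (2014), 125--169.

\end{thebibliography}

\end{document}
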